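\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ps}{{p^*}}
\newcommand{\dn}{\,d\nu}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The full family of sharp inequalities]{The full family of sharp inequalities for Sobolev functions and its best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$ be a smooth bounded domain, $1<p<N$, $\ps=\frac{Np}{N-p}$, $a>0$, and let $\Sigma$ be the Sobolev constant of a half-space. For $p\le\frac{N+1}2$ and every $0<q<\ps$ we find a function $g$ of optimal order such that
$$\Sigma\le\frac{|\nabla u|_p^p+a|u|_p^p}{|u|_\ps^p}+C\,g\Big(\frac{|u|_q}{|u|_\ps}\Big)\qquad\text{for all }u\in W^{1,p}(\Om)\setminus\{0\}.$$
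For $p>\frac{N+1}2$ and large $a$ no remainder is needed. For $p\le\frac{N+1}2$ and $q>\frac{N(p-1)}{N-p}$, the best constant in a normalized form of the inequality tends, as $a\to\infty$, to an explicit multiple of the maximal mean curvature of $\partial\Om$. We determine all $(N,p,q)$ for which it equals this number for large $a$. In particular we obtain, for large $a$, the best constants in inequalities of M.~Zhu and P.~Gir\~ao.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $1<p<N$, $\ps=\frac{Np}{N-p}$, $a>0$, and let $\Om\subset\R^N$ be a smooth bounded domain. We write $|\cdot|_q$ for the $L^q(\Om)$ norm (a quasinorm if $q<1$) and put $\|u\|^p=|\nabla u|_p^p+a|u|_p^p$. If
$$S=\inf\Big\{\int_{\R^N}|\nabla u|^p:\ u\in C_c^\infty(\R^N),\ \int_{\R^N}|u|^\ps=1\Big\},$$
then $\Sigma:=2^{-p/N}S$ is the Sobolev constant of a half-space.

Suppose for the moment that $p=2$. Adimurthi and Mancini \cite{AM} and X.-J.~Wang \cite{W} showed that $\Sigma|u|_{2^*}^2\le\|u\|^2$ fails in $H^1(\Om)$ for every $a$. M.~Zhu \cite{Z} restored the inequality by adding a multiple of $|u|_{2^\flat}^2$, where $2^\flat=\frac{2N}{N-1}$. Gir\~ao \cite{G1} found a remainder involving the exponent $2^\#=\frac{2(N-1)}{N-2}$, and in \cite{G2} he joined the two results. For $N\ge5$ and $2^\flat\le q\le2^\#$, he proved that
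\begin{equation}\label{girao}
\Sigma|u|_{2^*}^2\le\|u\|^2+\alpha_0\bigg(\frac{\|u\|}{|u|_{2^*}^{2^*/2}}\bigg)^{s}|u|_q^{qt},
\end{equation}
where $s=2-N+\frac q{2^*-q}$ and $t=\frac2{(N-2)(2^*-q)}$. The best constant $\alpha_0$ is a threshold: the associated functional has a minimizer for $\alpha<\alpha_0$ and none for $\alpha>\alpha_0$. The paper \cite{G2} bounds $\alpha_0$ from below. It gives no upper bound and does not treat $\alpha=\alpha_0$.

Costa and Gir\~ao \cite{CG} found a similar threshold for a Neumann problem, and Deng, Shi and Wang \cite{DSW} recently did so for a problem with a critical boundary term, both for $p=2$ and $N\geq5$. In those works a least energy solution exists at the threshold provided that the threshold exceeds its curvature lower bound. Remainders on $\partial\Om$ were studied by Li and Zhu \cite{LZ} and, with the exact curvature coefficient, by Tang, Xiong and Zhou \cite{TXZ}. For general $p$ and no remainder, existence of minimizers was studied by Demyanov and Nazarov \cite{DN}.

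We prove the threshold theorem for all $N\ge2$, $1<p\le\frac{N+1}2$ and $0<q<\ps$, with a remainder of optimal order. For larger $p$ and large $a$ we show that no remainder is needed. We then turn to the value of $\alpha_0$. For $p=2$, $N\ge4$ and $q>\frac N{N-2}$ there is an explicit multiple $\alpha_*$ of the maximal mean curvature with the following properties.
\begin{itemize}
\item If $q>\frac{3N-2}{2(N-2)}$, then $\alpha_0=\alpha_*$ for all large $a$, and there is no extremal function. This covers the whole range of \cite{G2}.
\item If $q<\frac{3N-2}{2(N-2)}$, then $\alpha_0>\alpha_*$ for every $a$, and there is an extremal function.
\end{itemize}
The borderline exponent belongs to the first case if $N=4$ and to the second if $N\ge5$. We obtain the corresponding classification for every $p\le\frac{N+1}2$.

The idea of the proof is to work in one dimension, rather than to blow up solutions of an Euler equation. Rearrangement and Fall's expansion of the isoperimetric profile \cite{F} give a weighted inequality on a half-line. A change of variable moves the weight from the gradient to the $L^\ps$ norm. The resulting function is compared with the Sobolev extremal by monotone transport.

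These tools have earlier sources. Rearrangement through a relative isoperimetric inequality is used by Lions, Pacella and Tricarico \cite{LPT}. It is combined with Fall's expansion for an eigenvalue problem in \cite{MPV}, and with profile expansions on manifolds in \cite{MNQ}. The change of variable is a radial form of Hersch's harmonic transplantation \cite{H}. The transport proof of Sobolev's inequality is due to Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Its quantitative use for radial functions is due to Cianchi, Fusco, Maggi and Pratelli \cite{CFMP}; see also \cite{ZZ}. We prove the weighted version that we need.

Section~2 introduces the functionals and states the theorems. Section~3 describes concentrating functions with energy at most $\Sigma$. The theorems are proved in Section~4, and the Appendix contains three computations.

\section{The functionals and their thresholds}

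Put
$$p'=\frac p{p-1},\qquad\theta=\frac p\ps,\qquad m=\frac{N-p}{p-1},\qquad q_*=\frac Nm,\qquad\sigma=\min\{p,m\}.$$
Thus $p\le\frac{N+1}2$ means $m\ge1$. Assume this, let $0<q<\ps$, and define $t>0$ and $s\ge0$ by
$$\frac1t=N\Big(1-\frac q\ps\Big)-(q_*-q)_+,\qquad s=(N-p)\Big(\frac{qt}p-1\Big)_+.$$
Let $\lambda$ be given by
$$\begin{array}{c|ccc}
&q<q_*&q=q_*&q>q_*\\ \hline
m>1&0&-t&0\\
m=1&1+t(q_*-q)&1-t&1
\end{array}$$
and set
$$g(\ell)=\ell\,\log^\lambda(L+1/\ell).$$
We take $L=e$ if $0\le\lambda\le1$. Otherwise we fix $L\ge e$ large. Since $\ell g'/g=1-\lambda/[(1+L\ell)\log(L+1/\ell)]$, we may then assume that
\begin{equation}\label{elast}
0<\ell g'/g\le1\ \text{ if }\lambda\ge0,\qquad1\le\ell g'/g\le m\ \text{ if }\lambda<0.
\end{equation}
On $W^{1,p}(\Om)\setminus\{0\}$ we consider the functionals, homogeneous of degree zero,
$$\beta(u)=\frac{\|u\|^p}{|u|_\ps^p},\qquad\ell(u)=\Big(\frac{|u|_q}{|u|_\ps}\Big)^{qt},\qquad\Psi_\alpha=\beta+\alpha\,\beta^{s/p}g(\ell).$$
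For $p=2$, $N\ge4$ and $q\ge2^\flat$, the exponents $s,t$ are those of \eqref{girao}, and \eqref{girao} says that $\Psi_{\alpha_0}\ge\Sigma$.

\begin{thm}\label{T1}
Let $N\ge2$, $1<p\le\frac{N+1}2$, $0<q<\ps$ and $a>0$. There is $\alpha_0\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] If $0\le\alpha<\alpha_0$, then $\inf\Psi_\alpha<\Sigma$ and the infimum is attained.
\item[(ii)] If $\alpha\ge\alpha_0$, then $\inf\Psi_\alpha=\Sigma$. The infimum is not attained if $\alpha>\alpha_0$.
\item[(iii)] If $\tilde g(\ell)/g(\ell)\to0$ as $\ell\to0$, then $\inf[\beta+\alpha\beta^{s/p}\tilde g(\ell)]<\Sigma$ for every $\alpha\geq0$.
\end{enumerate}
\end{thm}

Let $\omega_N$ be the area of the unit sphere of $\R^N$, and let $d\nu=\frac{\omega_N}2r^{N-1}dr$ on $(0,\infty)$. Integrals in $d\nu$ without limits are over $(0,\infty)$. Define
$$U(r)=c_0(1+r^{p'})^{-\frac{N-p}p},\qquad U_\eps(r)=\eps^{-N/\ps}U(r/\eps),$$
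with $c_0$ chosen so that $\int U^\ps\dn=1$. By Talenti's theorem \cite{T}, every locally absolutely continuous $F\geq0$ vanishing at infinity satisfies
\begin{equation}\label{sob}
\int|F'|^p\dn\ge\Sigma\Big(\int F^\ps\dn\Big)^\theta,
\end{equation}
with equality for $F=U_\eps$.

Let $H$ be the mean curvature of $\partial\Om$, normalized to equal $1$ for the unit ball. Put
$$k=\frac{\omega_{N-1}}{\omega_N}\max_{\partial\Om}H>0,\qquad K=\begin{cases}\frac{2pk}{N+1-2p},&m>1,\\ 2p'k,&m=1,\end{cases}$$
$$E=\int rU^\ps\dn,\qquad\Lambda=\theta\Sigma KE.$$
For $q>q_*$ the integral $B=\int U^q\dn$ is finite, and we define
$$\alpha_*=\Lambda\,\Sigma^{-s/p}B^{-t}.$$
We say that (H) holds in each of the following three cases:
\begin{itemize}
\item $\sigma<2$ and $q\ge q_*+1-\frac1\sigma$;
\item $p=2$, $N=4$ and $q\ge q_*+\frac12$;
\item $p=2$, $N\ge5$ and $q>q_*+\frac12$.
\end{itemize}

\begin{thm}\label{T2}
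Let $N\ge2$, $1<p\le\frac{N+1}2$ and $q_*<q<\ps$.
\begin{enumerate}
\item[(i)] The threshold $\alpha_0$ is nonincreasing in $a$ and tends to $\alpha_*$ as $a\to\infty$. Whenever $\alpha_0>\alpha_*$, the functional $\Psi_{\alpha_0}$ has a minimizer.
\item[(ii)] If {\rm(H)} holds, there is $a_0\in[0,\infty)$ such that $\alpha_0>\alpha_*$ for $a<a_0$, while for $a>a_0$ we have $\alpha_0=\alpha_*$ and $\Psi_{\alpha_0}$ has no minimizer.
\item[(iii)] If {\rm(H)} fails, then $\alpha_0>\alpha_*$ for every $a>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Let $1<p<N$. There is $a>0$ such that $\Sigma|u|_\ps^p\le|\nabla u|_p^p+a|u|_p^p$ for all $u\in W^{1,p}(\Om)$ if and only if $p>\frac{N+1}2$.
\end{thm}

\begin{rem}\rm
By H\"older's inequality, $\ell(u)$ is nonincreasing in $q\in[q_*,\ps)$. Hence, for $p=2$ and $N\geq5$, each new inequality with $q>2^\#$ implies all those of \cite{G2}, up to the value of the constant.
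\end{rem}

\begin{rem}\rm
Let $p=2$, $N\ge4$ and $2^\flat\le q<2^*$. For large $a$, the best constant in \eqref{girao} is
$$\alpha_*=2^tS^{N/2}\sqrt{N(N-2)}\,\frac{A(N)}{B(q,N)^t}\max_{\partial\Om}H,$$
where, in the notation of \cite{G2},
$$A(N)=\frac{N-1}{N\sqrt\pi}\frac{\Gamma(\frac{N-3}2)}{\Gamma(\frac{N-2}2)},\qquad B(q,N)=[\pi N(N-2)]^{\frac N2}\frac{\Gamma(\frac{N-2}2q-\frac N2)}{\Gamma(\frac{N-2}2q)}.$$
The lower bound stated in \cite[Lemma~4.3]{G2} is this number without the factor $\sqrt{N(N-2)}$, which is the width of the instanton used there.

For $p=2$ and $N=3$, (H) holds for all $3<q<6$, and the logarithm in $g$ cannot be removed.
\end{rem}

\begin{rem}\rm
Condition (H) fails for all $q$ exactly when $2<p\le\frac{N+2}3$ or $q_*+1-1/\min\{\sigma,2\}$ leaves no admissible exponent below $\ps$. The range $2<p<\frac{N+2}3$ also appears in Druet's obstruction to sharp Sobolev inequalities on closed manifolds \cite{D}. We do not determine $a_0$, attainment when $a=a_0$, the limit of $\alpha_0$ when $q\le q_*$, or the optimal remainder for small $a$ when $p>\frac{N+1}2$.
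\end{rem}

\section{Asymptotic behavior of concentrating functions}

The letters $c,C$ denote positive constants, and $\asymp$ means that a ratio lies between two such constants. We shall use
$$(m+1)(p-1)=N-1,\qquad m\ps-N=m+p',\qquad mp-N=m-p.$$
Since $U\asymp(1+r)^{-m}$, the measure $U^\ps d\nu$ has finite moments of all orders less than $m+p'$.

For $m\ge1$ define
$$g_1(r)=\begin{cases}r,&m>1,\\ r\log(e+\frac1r),&m=1,\end{cases}\qquad
g_2(r)=\begin{cases}r^{\min\{m,2\}},&m\ne2,\\ r^2\log(e+\frac1r),&m=2.\end{cases}$$
Note that $g=g_1$ when $q>q_*$. Put also $\chi(\eps)=\eps^\sigma$ if $p\ne m$, and $\chi(\eps)=\eps^\sigma|\log\eps|$ if $p=m$. As $\eps\to0$,
$$\chi(\eps)\asymp\eps^p\int_0^{1/\eps}U^p\dn,\qquad g_1(\eps)^2+\eps^m\le Cg_2(\eps),\qquad g_2(\eps)+\chi(\eps)=o(g_1(\eps)).$$
Moreover, for $y>0$,
\begin{equation}\label{gauge}
|g_1(\eps y)-yg_1(\eps)|+g_2(\eps y)\le C(1+y)^2g_2(\eps).
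\end{equation}

We begin on the half-line. Let $G\ge0$ be nonincreasing and locally absolutely continuous on $(0,\infty)$, with
\begin{equation}\label{G}
\int G^\ps\dn=1,\qquad\int|G'|^p\dn\le\Sigma(1+D),\qquad D>0.
\end{equation}
The relation $\int_0^{T(x)}G^\ps\dn=\int_0^xU^\ps\dn$ defines an increasing $C^1$ diffeomorphism $T$ from $(0,\infty)$ onto $\{G>0\}$. Put
$$\eps=T(1),\qquad z=\frac{xT'}T,\qquad h=\log\frac T{\eps x},\qquad w(x)=\min\{x^N,x^{-m}\}.$$
Then $h(x)=\int_1^x(z(y)-1)\frac{dy}y$ and
\begin{equation}\label{MA}
G(T(x))^\ps=\frac{x^NU(x)^\ps}{z(x)\,T(x)^N}.
\end{equation}

\begin{lem}\label{stab}
There is $C_1=C_1(N,p)$ such that, for small $D$, on the interval $I=(x_-,x_+)=\{w>C_1D\}$ we have
$$z<4,\qquad\int_Iw\,(z-1)^2\frac{dx}x\le CD,\qquad|h|\le C\sqrt{D/w}\le C.$$
\end{lem}

\begin{proof}
Let $\gamma=\ps(N-1)/N$, $\phi=T^{-1}$ and $\psi(z)=z^{\frac1N-1}+(N-1)z^{\frac1N}-N$. The function $\psi$ vanishes at $1$, and $\psi'(z)=\frac{N-1}Nz^{\frac1N-2}(z-1)$. We use in turn \eqref{MA}, Tonelli's theorem with $G(r)^\gamma=\gamma\int_r^\infty G^{\gamma-1}|G'|$, and H\"older's inequality with $(\gamma-1)p'=\ps$. This gives
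\begin{align*}
\int U^\gamma(N+\psi(z))\dn&=\frac{\omega_N}2\int_{\{G>0\}}G^\gamma(r^{N-1}\phi)'\,dr=\gamma\int_{\{G>0\}}G^{\gamma-1}|G'|\phi\dn\\
&\le\gamma\Big(\int|G'|^p\dn\Big)^{1/p}\Big(\int x^{p'}U^\ps\dn\Big)^{1/p'}.
\end{align*}
For $G=U$ we have $z=1$, and equality holds because $|U'|^p$ is proportional to $x^{p'}U^\ps$. So the right side is at most $N(1+D)^{1/p}\int U^\gamma\dn$. Since $x^NU^\gamma\asymp w$,
\begin{equation}\label{psi}
\int_0^\infty w\,\psi(z)\frac{dx}x\le CD.
\end{equation}

Next we use that \eqref{MA} is nonincreasing in $x$. Suppose that $x_1<x_2$, $z(x_1)=4$, $z(x_2)=2$ and $z\le4$ on $[x_1,x_2]$. Then $T(x_2)/T(x_1)\le(x_2/x_1)^4$, and always $U(x_1)/U(x_2)\le(x_2/x_1)^m$. Hence $1\le\frac12(x_2/x_1)^{3N+m\ps}$.

It follows that if $z(x_0)\ge4$, then $z\ge2$ on $[x_0,c_1x_0]$, with a fixed $c_1>1$. By \eqref{psi}, this forces $w(x_0)\le C_1D$. Thus $z<4$ on $I$, and there $\psi(z)\ge c(z-1)^2$. This proves the first two assertions. The third follows from the Cauchy--Schwarz inequality and $|\int_1^xw^{-1}\frac{dy}y|\le C/w(x)$.
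\end{proof}

For $q>q_*$ put $j=q-q_*$ and $b=mj$, so that $x^NU^q\asymp\min\{x^N,x^{-b}\}$. Define
$$\zeta(D)=D^{\min\{j,1/2\}}\ \text{ if }j\ne\tfrac12,\qquad\zeta(D)=(D|\log D|)^{1/2}\ \text{ if }j=\tfrac12.$$

\begin{lem}\label{cons}
Let $m\ge1$, and assume \eqref{G} with $D$ and $\eps$ small.
\begin{enumerate}
\item[(a)] If $V$ is bounded and $V\le1+Kg_1+Cg_2$, then
$$\int G^\ps(V-1)\dn\le KEg_1(\eps)+C\big(g_1(\eps)\sqrt D+g_2(\eps)+D^{1/\theta}\big).$$
\item[(b)] $G\ge cU_\eps$ on $(0,c\eps D^{-1/m})$.
\item[(c)] If $q>q_*$, then $\int_0^{C\eps D^{-1/m}}G^q\dn\ge\eps^{1/t}(B-C\zeta(D))$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $x_-\asymp D^{1/N}$, $x_+\asymp D^{-1/m}$, and $T\asymp\eps x$ on $I$.

(a) The integral equals $\int U^\ps(V(T)-1)\dn$. The interval $(x_+,\infty)$ contributes at most $Cx_+^{-m-p'}\le CD^{1/\theta}$. On $(0,x_+)$ we have $y:=T/\eps\le C(1+x)$, so \eqref{gauge} gives
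$$V(T)-1\le Kyg_1(\eps)+C(1+x)^2g_2(\eps).$$
On $I$ we have $y\le x+Cx\sqrt{D/w}$. On $(0,x_-)$, which has $U^\ps d\nu$-measure $O(D)$, we have $y\le1$. Since $(1+x)^2$ and $xw^{-1/2}$ are integrable for $U^\ps d\nu$, (a) follows.

(b) On $[\eps,T(x_+))$ this follows from \eqref{MA} and Lemma~\ref{stab}. On $(0,\eps)$ it follows by monotonicity.

(c) Let $\eta=1-q/\ps$, so that $N\eta=1/t$. By \eqref{MA},
$$\int_{T(I)}G^q\dn=\eps^{1/t}\int_IU^qe^{N\eta h}z^\eta\dn\ge\eps^{1/t}\int_IU^q\,(1-N|h|-|z-1|)\dn.$$
We have $\int_IU^q\dn\ge B-C(D+D^j)$. With $v=\min\{x^N,x^{-b}\}$, Tonelli's theorem and the Cauchy--Schwarz inequality give
$$\int_Iv\,(|h|+|z-1|)\frac{dx}x\le C\int_Iv\,|z-1|\frac{dx}x\le C\sqrt D\,\Big(1+\int_1^{x_+}x^{m-2b}\frac{dx}x\Big)^{1/2}.$$
The last quantity is at most $C\zeta(D)$.
\end{proof}

We now return to $\Om$. Its isoperimetric profile $\mathcal I(v)$ is the infimum of the perimeter in $\Om$ among subsets of volume $v$. We use the following theorem of Fall \cite{F} (see also \cite[Section~4]{MPV}): as $r\to0$,
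\begin{equation}\label{fall}
\mathcal I\Big(\frac{\omega_N}{2N}r^N\Big)=\frac{\omega_N}2r^{N-1}\Big(1-\frac{2k}{N+1}\,r+O(r^2)\Big).
\end{equation}
Fix $C_0>0$ and a small $r_0\in(0,\frac12)$ such that, on $(0,r_0]$, the last bracket is at least
$$J(r):=1-\frac{2k}{N+1}r-C_0r^2\ge\frac12.$$

Fix also $P\in\partial\Om$ where $H$ is maximal, and let $\frac{\omega_N}2r^{N-1}A(r)$ be the area of $\Om\cap\partial B_r(P)$. Then $0\le A\le2$, and we show in the Appendix that
\begin{equation}\label{area}
A(r)=1-kr+O(r^3).
\end{equation}
We may assume that $A$ is continuous and $\frac12\le A\le1$ on $(0,r_0]$.

We use one change of variable in two settings:
$$\begin{array}{llll}
\text{(I)}&(A_1,A_2)=(J^p,1),&R=r_0,&\rho_1<\infty\text{ fixed};\\
\text{(II)}&(A_1,A_2)=(A,A),&0<R\le r_0,&\rho_1=\infty.
\end{array}$$
Define an increasing bijection $r\mapsto\rho$ from $(0,R)$ onto $(0,\rho_1)$ by
$$\rho^{-m}=\rho_1^{-m}+m\int_r^RA_1(y)^{-\frac1{p-1}}y^{-m-1}\,dy.$$
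Then $d\rho/dr=(\rho/r)^{m+1}A_1^{-1/(p-1)}$. Hence, if $f(r)=F(\rho)\ge0$ and $\tau>0$,
\begin{equation}\label{cv}
\int_0^R|f'|^pA_1\dn=\int_0^{\rho_1}|F'|^p\dn,\qquad\int_0^Rf^\tau A_2\dn=\int_0^{\rho_1}F^\tau V\dn,
\end{equation}
where $V(\rho)=(r/\rho)^{N+m}A_1(r)^{1/(p-1)}A_2(r)$. Also,
\begin{equation}\label{ratio}
\Big(\frac r\rho\Big)^m=1+\Big(\frac r{\rho_1}\Big)^m-\Big(\frac rR\Big)^m+mr^m\int_r^R\big(A_1^{-\frac1{p-1}}-1\big)y^{-m-1}\,dy.
\end{equation}
In particular $r\le C\rho$, $V$ is bounded, and $V(0+)=1$. For $m\ge1$ we show in the Appendix that, in both settings and uniformly in $R$,
\begin{equation}\label{V}
V(\rho)=1+Kg_1(\rho)+O\big((\rho/R)^m+g_2(\rho)\big)\qquad\text{for }\rho\le cR.
\end{equation}

Given $a_1>0$, consider setting (I) with $\rho_1$ defined by $2Nm^{p-1}\rho_1^{N-p}=a_1r_0^N$. Extend $V$ to $(\rho_1,\infty)$ by the constant
$$V_\infty=|\Om|\Big/\int_{\rho_1}^\infty(\rho_1/\rho)^{m\ps}\dn.$$
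For $u\in W^{1,p}(\Om)$, let $f$ be the nonincreasing function which, with respect to $\nu$, is equimeasurable with $|u|$. Put $F(\rho)=f(r)$ for $\rho\le\rho_1$, and $F(\rho)=f(r_0)(\rho_1/\rho)^m$ for $\rho>\rho_1$.

\begin{lem}\label{red}
Let $1<p<N$ and $a\ge a_1$. Then $F$ is locally absolutely continuous, and for all $\tau>0$
$$\int|F'|^p\dn+\frac a2|u|_p^p\le\|u\|^p,\qquad|u|_\ps^\ps\le\int F^\ps V\dn,\qquad|u|_\tau^\tau\ge\int_0^{\rho_1}F^\tau V\dn.$$
\end{lem}

\begin{proof}
For $0<r_1<r_2\le r_0$, the set $Z=\{f(r_2)<|u|<f(r_1)\}$ has measure at most $\nu(r_1,r_2)$. The coarea formula, \eqref{fall} and H\"older's inequality give
$$(f(r_1)-f(r_2))\min_{[r_1,r_2]}\Big(\frac{\omega_N}2r^{N-1}J\Big)\le\int_Z|\nabla u|\le\nu(r_1,r_2)^{1/p'}\Big(\int_Z|\nabla u|^p\Big)^{1/p}.$$
Disjoint intervals give disjoint sets $Z$. So $f$ is locally absolutely continuous on $(0,r_0]$, and differentiation yields $\int_0^{r_0}|f'|^pJ^p\dn\le|\nabla u|_p^p$. Furthermore,
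$$\int_{\rho_1}^\infty|F'|^p\dn=\frac{\omega_N}2m^{p-1}\rho_1^{N-p}f(r_0)^p=\frac{a_1}2\,\nu(0,r_0)f(r_0)^p\le\frac a2|u|_p^p$$
and
$$\int_{r_0}^\infty f^\ps\dn\le|\Om|f(r_0)^\ps=\int_{\rho_1}^\infty F^\ps V\dn.$$
The lemma now follows from \eqref{cv}.
\end{proof}

In the next statement the index $n$ is omitted, and $a$ may depend on $n$.

\begin{prop}\label{key}
Let $m\ge1$ and $a_1>0$. Consider sequences $a\ge a_1$ and $u\in W^{1,p}(\Om)$ such that $|u|_\ps=1$, $\beta(u)\le\Sigma$ and $u\to0$ in measure. There are sequences $\eps\to0$ and $D$ such that, for large $n$, $\eps^m\le D\le Cg_1(\eps)$ and
\begin{align}
\beta(u)&\ge\Sigma-\Lambda g_1(\eps)+cD+\frac a2|u|_p^p-Cg_2(\eps),\label{k1}\\
|u|_\tau^\tau&\ge c\,\eps^{N(1-\tau/\ps)}\int_0^{cD^{-1/m}}U^\tau\dn\qquad(0<\tau<\ps),\label{k2}\\
|u|_q^q&\ge\eps^{1/t}\big(B-C\zeta(D)-Cg_1(\eps)\big)\qquad(q>q_*).\label{k3}
\end{align}
The constants do not depend on $n$; they depend on $a$ only through $a_1$.
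\end{prop}

\begin{proof}
Let $M=\int F^\ps\dn$, which is finite by \eqref{sob}, and let $G=M^{-1/\ps}F$. Write
$$\int|G'|^p\dn=\Sigma(1+D'),\qquad\Delta=\int G^\ps(V-1)\dn,$$
and let $\eps=T(1)$ be the scale of $G$. We have $D'\ge0$ by \eqref{sob}. Lemma~\ref{red} gives $M(1+\Delta)\ge1$ and
\begin{equation}\label{basic}
\Sigma\ge\beta(u)\ge\Sigma(1+D')(1+\Delta)^{-\theta}+\frac a2|u|_p^p.
\end{equation}
Hence $0\le D'\le\theta\Delta$.

Since $V$ is bounded, $M\ge c$. Since $u\to0$ in measure, $F\to0$ pointwise. Therefore $\int_\rho^\infty G^\ps\dn\le CF(\rho)^\ps\to0$ for each $\rho>0$. It follows that $\eps\to0$ and, as $V(0+)=1$, that $\Delta\to0$.

By \eqref{V} and the boundedness of $V$, we have $V\le1+Kg_1+Cg_2$ everywhere, and $V\ge1$ on some interval $(0,\rho_2)$ with $\rho_2<\rho_1$. Put $D=D'+C_2\eps^m$. Here $C_2\ge1$ is chosen so that the intervals in Lemma~\ref{cons}(b) and (c) lie in $(0,\rho_2)$. Then \eqref{G} holds and $D\to0$.

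Lemma~\ref{cons}(a) gives $D\le\Delta+C_2\eps^m\le Cg_1(\eps)+CD^{1/\theta}$. As $1/\theta>1$, we obtain $D+\Delta\le Cg_1(\eps)$. The right side of \eqref{basic} is at least $\Sigma(1-\theta\Delta+D'/2)+\frac a2|u|_p^p$. We insert the bound of Lemma~\ref{cons}(a) and absorb $g_1(\eps)\sqrt D$ and $D^{1/\theta}$, using Young's inequality and $g_1^2+\eps^m\le Cg_2$. This proves \eqref{k1}.

Finally, Lemma~\ref{red} gives
$$|u|_\tau^\tau\ge M^{\tau/\ps}\int_0^{\rho_2}G^\tau\dn\ge(1-\Delta)\int_0^{\rho_2}G^\tau\dn.$$
So \eqref{k2} and \eqref{k3} follow from Lemma~\ref{cons}(b) and (c).
\end{proof}

\section{Proof of the main theorems}

Until the proof of Theorem~\ref{T3} we assume $m\ge1$. Define
$$Q(u)=\frac{\Sigma-\beta(u)}{\beta(u)^{s/p}g(\ell(u))},\qquad\alpha_0=\sup Q.$$
Thus $\Psi_\alpha\ge\Sigma$ everywhere if and only if $\alpha\ge\alpha_0$. Put
$$\Theta(\eps)=\eps^{N(1-q/\ps)}\int_0^{g_1(\eps)^{-1/m}}U^q\dn.$$
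According as $q>q_*$, $q=q_*$ or $q<q_*$, this quantity has the order of
$$\eps^{1/t},\qquad\eps^{1/t}|\log\eps|,\qquad\eps^{1/t}(\eps/g_1(\eps))^{q_*-q}.$$
Its order does not change if the upper limit is multiplied by a constant. The definition of $\lambda$ gives, in all cases,
\begin{equation}\label{Theta}
g(\Theta(\eps)^t)\asymp g_1(\eps).
\end{equation}

Our test functions come from setting (II). Let $u_{\eps,R}(x)=U_\eps(\rho(|x-P|))$ for $|x-P|<R$, and $u_{\eps,R}=0$ elsewhere in $\Om$.

\begin{lem}\label{test}
If $\eps/R$ is small, then $u=u_{\eps,R}$ satisfies, with constants independent of $\eps$ and $R$,
\begin{align}
|u|_\tau^\tau&\le C\eps^{N(1-\tau/\ps)}\int_0^{R/\eps}U^\tau\dn\qquad(\tau>0),\label{t1}\\
|u|_\ps^\ps&\ge1+KEg_1(\eps)-C\big((\eps/R)^m+g_2(\eps)\big),\label{t2}\\
\beta(u)&\le\Sigma-\Lambda g_1(\eps)+C\big((\eps/R)^m+g_2(\eps)+\chi(\eps)\big).\label{t3}
\end{align}
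\end{lem}

\begin{proof}
Since $r\le C\rho$, we have $u\le CU_\eps(|x-P|)$, which gives \eqref{t1}. In particular $|u|_p^p\le C\chi(\eps)$. By \eqref{cv}, $|\nabla u|_p^p=\Sigma$ and $|u|_\tau^\tau=\int U_\eps^\tau V\dn$.

By \eqref{V}, $V\ge1+Kg_1(\rho)-C((\rho/R)^m+g_2(\rho))$ for $\rho\le cR$. For large $C$ this also holds for $\rho>cR$, where the right side is negative. Integrating and using \eqref{gauge}, we get \eqref{t2}, and \eqref{t3} follows.
\end{proof}

\begin{lem}\label{comp}
Suppose that $\alpha_0<\infty$, $\alpha\ge0$ and $S_\alpha:=\inf\Psi_\alpha\le\Sigma$. If $\Psi_\alpha$ has a minimizing sequence along which $\ell$ does not tend to $0$, then it has a minimizer.
\end{lem}

\begin{proof}
We may assume that $u_n\ge0$, $|u_n|_\ps=1$, $\beta(u_n)\to\beta_\infty\le\Sigma$, and that $u_n\to u\ne0$ weakly in $W^{1,p}$, in $L^q$ and a.e. Put $\mu=|u|_\ps^\ps\in(0,1]$.

Choose $h_n\to\infty$ so slowly that $\min\{u_n,h_n\}\to u$ in $L^\ps$, and let $v_n=(u_n-h_n)_+$. Then $v_n\to0$ in $L^q$, and $|v_n|_\ps^\ps\to1-\mu$ by the Brezis--Lieb lemma \cite{BL}. If $\mu<1$, then $\ell(v_n)\to0$, so $\Psi_{\alpha_0}\ge\Sigma$ gives $\liminf\beta(v_n)\ge\Sigma$. Since $\|u_n\|^p\ge\|\min\{u_n,h_n\}\|^p+\|v_n\|^p$, we obtain in any case
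$$\beta_\infty\ge\mu^\theta\beta(u)+\Sigma(1-\mu)^\theta.$$
As $\beta_\infty\le\Sigma$, this implies $\mu^\theta\beta(u)\le\beta_\infty(1-(1-\mu)^\theta)\le\mu\beta_\infty$. Since $1-\theta=p/N$, we conclude that $\mu^{s/N}\beta_\infty^{s/p}\ge\beta(u)^{s/p}$.

Next, $\ell(u_n)\to\mu^{qt/\ps}\ell(u)$. We have $qt/\ps\le\theta+s/N$, and $mqt/\ps=\theta$ when $\lambda<0$. So \eqref{elast} gives $\lim g(\ell(u_n))\ge\mu^{\theta+s/N}g(\ell(u))$. Altogether,
$$S_\alpha\ge\mu^\theta\Psi_\alpha(u)+\Sigma(1-\mu)^\theta\ge S_\alpha\big(\mu^\theta+(1-\mu)^\theta\big).$$
Since $S_\alpha>0$, we must have $\mu=1$, and $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $Q(u_n)\to\infty$, with $|u_n|_\ps=1$. As $\beta$ is bounded away from $0$, we have $\beta(u_n)\le\Sigma$ and $\ell(u_n)\to0$. So Proposition~\ref{key} applies. By \eqref{k1}, $\Sigma-\beta(u_n)\le Cg_1(\eps)$. By \eqref{k2}, $D\le Cg_1(\eps)$ and \eqref{Theta}, $g(\ell(u_n))\ge cg_1(\eps)$. Thus $Q(u_n)$ is bounded, a contradiction. Hence $\alpha_0<\infty$.

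Now take $u=u_{\eps,R}$ with $R=C_3\eps g_1(\eps)^{-1/m}$, which tends to $0$ with $\eps$. For large fixed $C_3$ and small $\eps$, Lemma~\ref{test} and \eqref{Theta} give
$$\beta(u)\le\Sigma-\tfrac12\Lambda g_1(\eps),\qquad g(\ell(u))\le Cg_1(\eps).$$
This proves that $\alpha_0>0$, that $\inf\Psi_\alpha\le\Sigma$ for every $\alpha$, and (iii). Statement (ii) follows, because $\Psi_\alpha>\Psi_{\alpha_0}\ge\Sigma$ for $\alpha>\alpha_0$.

If $\alpha<\alpha_0$, then $\inf\Psi_\alpha<\Sigma$. Along a minimizing sequence $\ell$ cannot tend to $0$, since $\Psi_{\alpha_0}\ge\Sigma$ would then give $\liminf\beta\ge\Sigma$. Lemma~\ref{comp} proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i) and (ii)]
For $u=u_{\eps,r_0}$, dominated convergence gives $|u|_q^q=\eps^{1/t}(B+o(1))$. With \eqref{t2} and \eqref{t3} we get $\liminf Q(u)\ge\alpha_*$ as $\eps\to0$. So $\alpha_0\ge\alpha_*$. Since $\Psi_\alpha(u)$ is strictly increasing in $a$, the threshold is nonincreasing in $a$.

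Consider sequences as in Proposition~\ref{key}. By \eqref{k1}, $\beta(u)\ge\Sigma-Cg_1(\eps)$. Together with \eqref{k3} and \eqref{gauge}, this gives
$$\alpha_*\beta(u)^{s/p}g(\ell(u))\ge\Lambda g_1(\eps)-Cg_1(\eps)\zeta(D)-Cg_2(\eps).$$
Adding \eqref{k1}, we obtain
\begin{equation}\label{main}
\Psi_{\alpha_*}(u)-\Sigma\ge cD+\frac a2|u|_p^p-Cg_1(\eps)\zeta(D)-Cg_2(\eps).
\end{equation}
The negative terms are $o(g_1(\eps))$, so $\limsup Q(u)\le\alpha_*$.

If $a\to\infty$, then $|u|_\ps=1$ and $\beta(u)\le\Sigma$ force $|u|_p\to0$. The preceding bound therefore shows that $\alpha_0\to\alpha_*$. If $a$ is fixed and $\alpha_0>\alpha_*$, take $u_n$ with $Q(u_n)\to\alpha_0$. The same bound shows that $\ell(u_n)\not\to0$. As $\beta(u_n)$ and $\ell(u_n)$ are bounded, $\Psi_{\alpha_0}(u_n)\to\Sigma$, and Lemma~\ref{comp} gives a minimizer. This proves (i).

Assume (H). Then $p\le2$ or $m<2$, and in either case $g_2\le C\chi$. We claim that, for each $\eta>0$,
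\begin{equation}\label{young}
g_1(\eps)\zeta(D)\le\eta D+C_\eta\chi(\eps).
\end{equation}
\begin{itemize}
\item If $m=1$, then $\chi(\eps)=\eps$, and $D\le Cg_1(\eps)$ gives $g_1(\eps)\zeta(D)=o(\eps)$.
\item If $p=m=2$ and $j=\frac12$, then $D\ge\eps^2$ gives $\zeta(D)\le(2D|\log\eps|)^{1/2}$. Here $\chi(\eps)=\eps^2|\log\eps|$, and Young's inequality applies.
\item In the remaining cases $g_1(\eps)=\eps$, $\sigma>1$ and $\zeta(D)\le CD^{1-1/\sigma}$. Young's inequality applies again.
\end{itemize}

Suppose that $\alpha_0>\alpha_*$ along a sequence $a\to\infty$. Then there are functions $u$ with $|u|_\ps=1$ and $\Psi_{\alpha_*}(u)<\Sigma$, and Proposition~\ref{key} applies with $a_1=1$. By \eqref{main} and \eqref{young},
$$D+a|u|_p^p\le C\chi(\eps).$$
Using this bound for $D$ in \eqref{k2}, with $\tau=p$, we find
$$|u|_p^p\ge c\,\eps^p\int_0^{c\chi(\eps)^{-1/m}}U^p\dn\ge c\chi(\eps).$$
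Indeed, the integral has the order of $1$, $|\log\eps|$ or $\eps^{m-p}$, according as $p<m$, $p=m$ or $p>m$. Hence $a\le C$, a contradiction.

So $a_0=\inf\{a:\alpha_0=\alpha_*\}$ is finite. If $a>a_0$, comparison with a value in $(a_0,a)$ gives $\Psi_{\alpha_*}(u)>\Sigma$ for every $u$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(iii)]
Condition (H) holds whenever $m=1$, so $m>1$ and $g(\ell)=\ell$. Fix $a$. We look for $u$ with $\Psi_{\alpha_*}(u)<\Sigma$. Our functions will satisfy $\beta(u)\le\Sigma$, and hence
\begin{equation}\label{up}
\Psi_{\alpha_*}(u)\le\beta(u)+\Lambda B^{-t}\ell(u).
\end{equation}
In setting (II), \eqref{ratio} shows that $V\le1+Cr\le1+C\rho$. Also, $V\le\frac12$ for $\rho\ge2R$. The following four cases exhaust the failure of (H). In each of them $\eps$ is small.

\smallskip
\emph{Case 1: $j<1-1/\min\{\sigma,2\}$.} Choose $\tau$ with $\frac1{1-j}<\tau<\min\{\sigma,2\}$. Let $X=\eps^{-\tau/m}$, $R=\eps X$ and $u=u_{\eps,R}$. Then $R\to0$, and Lemma~\ref{test} gives $|u|_\ps\ge1$ and $\beta(u)\le\Sigma-\Lambda\eps+C\eps^\tau$. Moreover,
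\begin{align*}
\eps^{-1/t}|u|_q^q&\le B-\frac12\int_{2X}^\infty U^q\dn+C\eps\int_0^{2X}xU^q\dn\\
&\le B-cX^{-b}+C\eps\log X+CRX^{-b}.
\end{align*}
Here $X^{-b}=\eps^{\tau j}$ and $\tau j<\tau-1<1$. So \eqref{up} gives
$$\Psi_{\alpha_*}(u)\le\Sigma+C\eps^\tau-c\eps^{1+\tau j}<\Sigma.$$

\smallskip
\emph{Case 2: $p>m=2$ and $j>\frac12$.} Let $u=u_{\eps,r_0}$. By \eqref{area},
$$A^{-\frac1{p-1}}=1+\frac{kr}{p-1}+k'r^2+O(r^3),\qquad k'=\frac{pk^2}{2(p-1)^2}>0.$$
Then \eqref{ratio} gives $V=1+K\rho+(N+2)k'\rho^2\log\frac1\rho+O(\rho^2)$ near $0$. Thus $V\ge1+K\rho+cg_2(\rho)-C\rho^2$ for all $\rho$. As $\chi(\eps)=\eps^2$, the proof of Lemma~\ref{test} yields
$$\beta(u)\le\Sigma-\Lambda\eps-c\eps^2|\log\eps|.$$
Since $b>1$ and $V\le1+C\rho$, we have $\ell(u)\le B^t\eps(1+C\eps)$. We conclude by \eqref{up}.

\smallskip
\emph{Case 3: $p>2$, and either $m>2$, $j\ge\frac12$, or $m=2$, $j=\frac12$.} Let $u=U_\eps(|x-P|)$. We show in the Appendix that $E_1:=\Sigma^{-1}\int x|U'|^p\dn$ satisfies
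\begin{equation}\label{E1}
E_1>E,\qquad\Sigma k(E_1-\theta E)=\Lambda.
\end{equation}
By \eqref{area}, $|A(r)-1+kr|\le C\min\{r^3,r\}$ for all $r>0$. Therefore
\begin{equation}\label{plain}
|\nabla u|_p^p=\Sigma(1-kE_1\eps)+o(\eps^2),\qquad|u|_\ps^\ps=1-kE\eps+o(\eps^2)
\end{equation}
if $m>2$. The same formulas hold with $O(\eps^2)$ if $m=2$. Also $|u|_p^p\le C\chi(\eps)$.

If $m>2$, then $\chi(\eps)=o(\eps^2)$ and
$$\beta(u)=\Sigma-\Lambda\eps-\Sigma k^2\theta E\Big(E_1-\frac{1+\theta}2E\Big)\eps^2+o(\eps^2)<\Sigma-\Lambda\eps.$$
Since $b>1$, we have $|u|_q^q=\eps^{1/t}\big(B-k\eps\int xU^q\dn+o(\eps)\big)$. As $U^{q-\ps}$ is increasing, Chebyshev's inequality gives $\int xU^q\dn\ge BE$. With \eqref{plain} and $q<\ps$, it follows that $\ell(u)\le B^t\eps$.

If $m=2$, then $\beta(u)=\Sigma-\Lambda\eps+O(\eps^2)$ and $b=1$. Consequently
$$\eps^{-1/t}|u|_q^q=\int U^qA(\eps x)\dn\le B-c\eps|\log\eps|,$$
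and $\ell(u)\le B^t\eps(1-c\eps|\log\eps|)$. In both situations we conclude by \eqref{up}.

\smallskip
\emph{Case 4: $p=2<m$ and $j=\frac12$.} Here $b=m/2>1$. Let $X=\eps^{-1/m}$. Choose $Y\in C_c^1(1,X)$ with $0\le Y\le x^{-m/2}$, $Y=x^{-m/2}$ on $[2,X/2]$, and $|Y'|\le Cx^{-m/2-1}$. Then $\eps Y/U\le C\sqrt\eps$ and
$$\int|Y'|^2\dn\le C\log X,\qquad\int U^{q-1}Y\dn\ge c\log X.$$
The integrals of $x|U'Y'|$, $xU^{2^*-1}Y$ and $U^{2^*-2}Y^2$ are bounded. The Euler equation of \eqref{sob} gives $\int U'Y'\dn=\Sigma y$, where $y=\int U^{2^*-1}Y\dn=O(1)$.

For $0<\xi\le1$, let $u(x)=\eps^{-m/2}(U-\xi\eps Y)(|x-P|/\eps)$. From \eqref{plain} and $A(\eps x)=1+O(\eps x)$ we obtain, with constants independent of $\xi$,
\begin{align*}
\|u\|^2&\le\Sigma(1-kE_1\eps-2\xi y\eps)+C\xi^2\eps^2\log X+C\eps^2,\\
|u|_{2^*}^{2^*}&=1-kE\eps-2^*\xi y\eps+O(\eps^2),\\
|u|_q^q&\le\eps^{1/t}(B+C\eps-c\xi\eps\log X).
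\end{align*}
The terms containing $y$ cancel to first order in $\beta(u)$. By \eqref{E1} and \eqref{up},
$$\Psi_{\alpha_*}(u)\le\Sigma+(C\xi^2-c\xi)\eps^2\log X+C\eps^2.$$
This is less than $\Sigma$ if we choose first $\xi$ and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $p\le\frac{N+1}2$ the inequality fails, by Theorem~\ref{T1}(i) with $\alpha=0$. Let $m<1$. In setting (I), the last term of \eqref{ratio} is at most $Cr_0(r/r_0)^m$, where $C$ does not grow when $r_0$ is decreased. Fix $r_0$ with $Cr_0\le1-2^{-m}$. Then take $a=a_1$ so large that $\rho_1\ge2r_0$ and $V_\infty\le1$. By \eqref{ratio}, $r\le\rho$, so $V\le1$ everywhere. Lemma~\ref{red} and \eqref{sob} give
$$\|u\|^p\ge\Sigma\Big(\int F^\ps\dn\Big)^\theta\ge\Sigma|u|_\ps^p.\qedhere$$
\end{proof}

\section*{Appendix: The estimates for $A$, $V$ and $E_1$}

\emph{Proof of \eqref{area}.} Take $P=0$ and write $\Om$ locally as
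$$\{x_N>\varphi_2(x')+\varphi_3(x')+O(|x'|^4)\},$$
where $\varphi_i$ is a homogeneous polynomial of degree $i$. For $\xi\in S^{N-2}$ and small $r$, the point $r(\xi\cos\vartheta,\sin\vartheta)$ lies in $\Om$ exactly when $\vartheta>\vartheta_0$, where
$$\vartheta_0=r\varphi_2(\xi)+r^2\varphi_3(\xi)+O(r^3).$$
Since $\int_0^{\vartheta_0}\cos^{N-2}\vartheta\,d\vartheta=\vartheta_0+O(r^3)$, we get
$$\frac{\omega_N}2A(r)=\frac{\omega_N}2-\int_{S^{N-2}}(r\varphi_2+r^2\varphi_3)+O(r^3).$$
The mean of $\varphi_2$ is $H(P)/2$, and $\varphi_3$ is odd. This gives \eqref{area}.

\smallskip
\emph{Proof of \eqref{V}.} Write $A_i=1-k_ir+O(r^2)$. Then $(k_1,k_2)=(\frac{2pk}{N+1},0)$ in setting (I), and $(k_1,k_2)=(k,k)$ in setting (II). The last term of \eqref{ratio} equals
$$\frac{mk_1}{(p-1)(m-1)}\,r+O\big((r/R)^m+g_2(r)\big)\qquad\text{if }m>1,$$
and
$$\frac{k_1}{p-1}\,r\log\frac Rr+O(r)=\frac{k_1}{p-1}\,g_1(r)+O(r/R)\qquad\text{if }m=1.$$
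If $\rho\le cR$, then $r/R\le Cc$ is small, and $r/\rho=1+O(g_1(r)+(r/R)^m)$. Since $g_1^2\le Cg_2$, we may replace $r$ by $\rho$ in these expressions and expand $V=(r/\rho)^{N+m}A_1^{1/(p-1)}A_2$ to first order. The coefficient of $g_1(\rho)$ is
$$\frac{k_1}{p-1}\Big(\frac{N+m}{m-1}-1\Big)-k_2=\frac{(N+1)k_1}{N+1-2p}-k_2\qquad\text{if }m>1,$$
and $\frac{(N+1)k_1}{p-1}$ if $m=1$, in which case $N+1=2p$. In both settings this coefficient equals $K$.

\smallskip
\emph{Proof of \eqref{E1}.} The function $|U'|^p$ is proportional to $x^{p'}(1+x^{p'})^{-N}$. The substitution $y=x^{p'}$ expresses $E$ and $E_1$ through the beta function $\mathrm B$:
$$E=\frac{\mathrm B(\frac{N+1}{p'},N-\frac{N+1}{p'})}{\mathrm B(\frac N{p'},\frac Np)},\qquad
E_1=\frac{\mathrm B(\frac{N+1}{p'}+1,N-\frac{N+1}{p'}-1)}{\mathrm B(\frac N{p'}+1,\frac Np-1)}.$$
Since $\mathrm B(x+1,y-1)=\frac x{y-1}\mathrm B(x,y)$, we get $E_1=\theta E\frac{N+1}{N+1-2p}$. Hence $k(E_1-\theta E)=\theta KE$. Finally, $E_1>E$ because $(N-p)(N+1)-N(N+1-2p)=p(N-1)>0$.

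\end{document}
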